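\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{teo}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{A}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oW}{\overline{W}}

\begin{document}

\title{Regularity along nodal sets for double-divergence equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decay of solutions to the double-divergence equation at their nodal set, for merely measurable, uniformly elliptic coefficients. We work with solutions satisfying a Kato inequality. These include all limits of smooth approximations, all $L^2$ solutions in the plane and, for VMO coefficients, all $L^p$ solutions with $p>1$. We prove that they decay linearly, in the mean, at $\Hd^{d-1}$-almost every nodal point. More generally, decay of order $\beta\le1$ fails on a set of dimension at most $d-2+\beta$, and this bound is optimal. At a prescribed nodal point, we obtain a sharp rate in terms of the mean oscillation of the coefficients at that point alone. If this oscillation tends to zero, the order of vanishing is a positive integer or infinite. Under a Dini condition at the point, a zero of any finite order has a leading harmonic polynomial.

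\medskip
\noindent\textbf{Keywords}: Double-divergence equations; measurable coefficients; nodal sets; order of vanishing.

\medskip
\noindent\textbf{MSC(2020)}: 35B65; 35J15; 35B05.
\end{abstract}

\section{Introduction}

This article concerns the behavior, near their nodal set, of solutions to the double-divergence equation
\begin{equation}\label{eq_main}
\partial^2_{x_ix_j}\left(a^{ij}(x)u(x)\right)=0\qquad\text{in }B_1\subset\R^d,
\end{equation}
where $d\ge2$ and $A=(a^{ij})$ is symmetric, measurable and $(\lambda,\Lambda)$-elliptic. We show that solutions gain regularity on that set even if $A$ has no continuity at all, and we find the optimal size of the set where the gain fails.

The operator in \eqref{eq_main} is the formal adjoint of $L:=a^{ij}\partial^2_{x_ix_j}$. Non-negative solutions describe stationary distributions of the diffusion generated by $L$; see \cite{BKRS}. Solutions that change sign appear as differences of such distributions and, in the plane, as derivatives of solutions to reduced Beltrami equations \cite{Jaa}.

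The regularity theory goes back to Sj\"ogren \cite{Sjo}, who proved that locally integrable solutions are of class $\mathcal C^\alpha$ when $A$ is. Continuity of $A$ is not enough even for local boundedness \cite{Bau2}. However, Bauman \cite{Bau} found that the quotient of a solution by a positive solution is well behaved; see also \cite{EK}. Fabes and Stroock \cite{FS} showed that non-negative solutions satisfy a reverse H\"older inequality depending only on ellipticity. A weak version of it for planar solutions of variable sign is in \cite{Jaa}.

In \cite{MM}, Maz'ya and McOwen compute the leading term of a solution at a point where $A$ converges uniformly, at a square-Dini rate. Higher integrability for VMO coefficients is treated in \cite{BS}. Continuity of the solutions \cite{DK} and the Harnack inequality \cite{DEK} hold if $A$ has \emph{Dini mean oscillation}. This means that the supremum of the $L^1$ mean oscillations of $A$ over balls of radius $r$ is integrable against $dr/r$ near $r=0$.

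In general, $u$ is no smoother than $A$: if $A=a(x)Id$, then $h/a$ solves \eqref{eq_main} for every harmonic function $h$. Leit\~ao, Pimentel and Santos \cite{LPS} discovered that the situation is better where $u$ vanishes. Their main theorem says that, if $A\in\mathcal C^\alpha$ and $u(x_0)=0$, then $|u(x)|\le C|x-x_0|^\beta$ for every $\beta<1$. Choi, Dong, Kim and Kim \cite{CDKK} strengthened it: if $A$ has Dini mean oscillation, $u$ is differentiable at its zeros, and the remainder is $O(|x-x_0|^{1+\alpha})$ when $A\in\mathcal C^\alpha$. To our knowledge, this is the best result available. For related developments, see \cite{CDK,DKS}.

Both \cite{LPS} and \cite{CDKK} require a modulus of continuity for $A$ in a whole neighborhood of $x_0$. To remove this requirement, we make three adjustments. First, since solutions may be unbounded, we measure their size by
\[
m(x_0,r):=\fint_{B_r(x_0)}|u|\,dx .
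\]
Second, we define the \emph{nodal set} $S_0[u]$ as the set of points of $B_1$ that have no neighborhood in which $u>0$ a.e.\ or $u<0$ a.e. In the settings of \cite{LPS,CDKK} this is exactly $\{u=0\}$. Third, we exclude certain pathological distributional solutions through a condition modeled on Kato's inequality and Kruzhkov's entropy condition. Remarks \ref{rem_rate} and \ref{rem_wild} show why the last two adjustments are needed.

\begin{Definition}
Let $u$ and $W$ be weak solutions in a ball $\Omega$, with $W\ge0$ and $W\not\equiv0$. The pair $(u,W)$ is \emph{admissible} in $\Omega$ if, in the sense of distributions,
\[
\partial^2_{x_ix_j}\left(a^{ij}|u-cW|\right)\ge0\quad\text{in }\Omega,\qquad\text{for every }c\in\R.
\]
A solution $u$ is \emph{admissible} if such a $W$ exists.
\end{Definition}

By Proposition \ref{prop_adm}, every solution obtained by smoothing the coefficients is admissible. So is every $L^2_{loc}$ solution if $d=2$, and every $L^p_{loc}$ solution with $p>1$ if $A$ is VMO. In particular, admissibility is automatic under the hypotheses of \cite{LPS,CDKK}.

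A constant is \emph{universal} if it depends only on $d$, $\lambda$ and $\Lambda$. We write $\Hd^s_\infty(F)$ for the infimum of $\sum r_i^s$ over all coverings of $F$ by balls of radii $r_i$. Our first result asks nothing of $A$ beyond ellipticity, which is assumption A\ref{A1} in Section \ref{sec_assump}.

\begin{teo}[Measurable coefficients]\label{thm1}
Suppose A\ref{A1} holds. Let $u\in L^1(B_1)$ be an admissible solution to \eqref{eq_main}. For $0<\beta\le1$, set
\[
K_\beta(x_0):=\sup_{0<r\le1/4}r^{-\beta}m(x_0,r).
\]
There is a universal $C$ such that, for every $t>0$,
\[
\Hd^{d-2+\beta}_\infty\left(\left\{x_0\in S_0[u]\cap B_{1/2}:K_\beta(x_0)>t\right\}\right)\le\frac Ct\,\|u\|_{L^1(B_1)}.
\]
In particular, $m(x_0,r)=O(r)$ as $r\to0$, for $\Hd^{d-1}$-almost every $x_0\in S_0[u]$.
\end{teo}

The nodal set has positive $\Hd^{d-1}$-measure in every ball where $u$ changes sign, so the last assertion has content. The theorem is optimal in two ways. The dimension $d-2+\beta$ cannot be lowered for any $\beta$, and $u$ may fail to be differentiable at every nodal point; see Remark \ref{rem_dim}.

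Next we prescribe the point $x_0\in B_{1/2}$. Following Caffarelli \cite{Caf}, we measure the oscillation of $A$ in $L^d$, on balls centered at $x_0$ only. Let $\oA_r$ be the average of $A$ over $B_r(x_0)$, and set
\[
\omega(r):=\left(\fint_{B_r(x_0)}|A-\oA_r|^d\,dx\right)^{1/d},\qquad
E(r):=\exp\left(\int_r^{1/4}\frac{\omega(t)}t\,dt\right).
\]

\begin{teo}[Decay at a given nodal point]\label{thm2}
Suppose A\ref{A1} holds. Let $(u,W)$ be admissible in $B_1$, with $u\in L^1(B_1)$ and $\int_{B_{1/2}}W=1$. Let $x_0\in S_0[u]\cap B_{1/2}$. There is a universal $C$ such that, for $0<r\le1/8$,
\[
m(x_0,r)+\sup_{B_r(x_0)}\frac{|u|}W\le C\,r\,E(r)^C\,\|u\|_{L^1(B_1)}.
\]
\end{teo}

Thus, decay of every order $\beta<1$ holds as soon as $\omega(r)\to0$. This covers every nodal point if $A$ is continuous or VMO and, for arbitrary $A$, every nodal point that is a Lebesgue point of $A$. If $\omega\le\delta$, the exponent is $1-C\delta$. The factor $E(r)^C$ is sharp up to the value of $C$; see Remark \ref{rem_rate}. Our third result describes zeros of all orders.

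\begin{teo}[Order of vanishing]\label{thm3}
In the setting of Theorem \ref{thm2}, suppose $\omega(r)\to0$ as $r\to0$. Then either $m(x_0,r)=O(r^N)$ for every $N$, or there are an integer $k\ge1$ and a number $c>0$ such that
\begin{equation}\label{eq_order}
c\,r^kE(r)^{-C_k}\le m(x_0,r)\le c^{-1}r^kE(r)^{C_k}\qquad\text{for }0<r\le1/4,
\end{equation}
where $C_k=C_k(d,\lambda,\Lambda)$. Suppose the latter holds and $\int_0^{1/4}\omega(t)\,dt/t<\infty$. Then $A_0:=\lim_{r\to0}\oA_r$ exists, and there is a homogeneous polynomial $P\not\equiv0$ of degree $k$, with $a_0^{ij}\partial^2_{x_ix_j}P=0$, such that
\[
u(x)=W(x)\left[P(x-x_0)+o(|x-x_0|^k)\right]\qquad\text{as }x\to x_0.
\]
\end{teo}

Under the hypotheses of \cite{LPS} or \cite{CDKK}, neither means nor admissibility need to be mentioned.

\begin{Corollary}\label{cor}
Suppose $A$ satisfies A\ref{A1} and has, locally, Dini mean oscillation. Let $u\in L^p_{loc}(B_1)$, $p>1$, be a weak solution to \eqref{eq_main}. Then $u$ is continuous and $S_0[u]=\{u=0\}$. At each zero $x_0$, either $u(x)=O(|x-x_0|^N)$ for every $N$, or
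\[
u(x)=P(x-x_0)+o(|x-x_0|^k),
\]
where $P\not\equiv0$ is a homogeneous polynomial of degree $k\ge1$ and $a^{ij}(x_0)\partial^2_{x_ix_j}P=0$. If $A\in\mathcal C^\alpha_{loc}(B_1)$ with $0<\alpha<1$, then $p=1$ is allowed and the remainder is $O(|x-x_0|^{k+\alpha})$.
\end{Corollary}

At first order, Corollary \ref{cor} is the interior differentiability theorem of \cite{CDKK} for \eqref{eq_main}. That paper also treats lower order terms, source terms and boundary points, which we do not consider. At second order, the corollary gives a quadratic expansion wherever $u$ and $Du$ vanish. At such points, the second theorem of \cite{LPS} uses $A\in W^{2,p}$, $p>d$, to reach $\mathcal C^{1,1^-}$ regularity. For non-divergence equations with H\"older coefficients, expansions of this kind are due to Bers \cite{Bers}.

The proof of Theorem \ref{thm1} is not perturbative. It rests on the non-negative measure $\mu:=\partial^2_{x_ix_j}(a^{ij}|u|)$. If $\mu$ is small near a nodal point, then $|u|$ is almost a non-negative solution with a zero, and the Harnack inequality for quotients forces it to be small. Hence the decay of $u$ is controlled by a maximal function of $\mu$. This is reminiscent of the comparison between the Green's function and the harmonic measure in \cite{CFMS,Bau}, but it requires no information on the geometry of the nodal domains. For Theorems \ref{thm2} and \ref{thm3} we iterate across scales, in the spirit of \cite{Caf,LPS}. The compactness that used to come from the continuity of $A$ is now supplied by the quotient $u/W$.

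Section \ref{sec_prelim} contains the assumptions and the basic properties of admissible pairs. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec_thm1}, \ref{sec_thm2} and \ref{sec_thm3}, respectively. Section \ref{sec_ex} presents the examples.

\section{Assumptions and preliminary material}\label{sec_prelim}

We first list the conditions on $A$, and then establish the tools used in the remaining sections.

\subsection{Main assumptions}\label{sec_assump}

The first assumption is in force throughout.

\begin{Assumption}[Ellipticity]\label{A1}
The matrix $A$ is symmetric and measurable, and $\lambda Id\le A\le\Lambda Id$ a.e., where $0<\lambda\le\Lambda$.
\end{Assumption}

The other two concern a single point $x_0$, and are used only in Section \ref{sec_thm3}.

\begin{Assumption}[Vanishing oscillation at $x_0$]\label{A2}
We have $\omega(r)\to0$ as $r\to0$.
\end{Assumption}

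\begin{Assumption}[Dini oscillation at $x_0$]\label{A3}
We have $\int_0^{1/4}\omega(t)\,dt/t<\infty$.
\end{Assumption}

The function $\omega$ is universally bounded. For $0<\sigma<1$, its definition gives
\begin{equation}\label{eq_omega}
|\oA_s-\oA_r|+\omega(s)\le C_\sigma\,\omega(r)\qquad\text{if }\sigma r\le s\le r.
\end{equation}
Therefore, if $0<\rho<1$ and $r_j=\rho^j/4$,
\begin{equation}\label{eq_sum}
\sum_{i=0}^j\omega(r_i)\le C_\rho\left(1+\log E(r_j)\right).
\end{equation}
Under A\ref{A2} we have $E(r)=O(r^{-\varepsilon})$ for every $\varepsilon>0$. Under A\ref{A3}, $E$ is bounded and, by \eqref{eq_omega}, $\sum_{i\ge0}\omega(2^{-i}r)\to0$ as $r\to0$. In particular, A\ref{A3} implies A\ref{A2} and the convergence of $\oA_r$.

\subsection{Auxiliary notions and results}

Let $\Omega$ be an open ball. A function $w\in L^1_{loc}(\Omega)$ is a (weak) \emph{subsolution} if $\int wL\phi\ge0$ for all $0\le\phi\in\mathcal C^2_c(\Omega)$, and a \emph{solution} if equality always holds. Since $2w_+=|w|+w$, the inequality defining admissibility says that every $(u-cW)_+$ is a subsolution. If $(u,W)$ is admissible, so are $(\pm u+cW,W)$ and $(W,W)$.

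We write $d':=d/(d-1)$, $W(F):=\int_FW$ and $M:N:=\operatorname{tr}(MN)$. Constants denoted by $C$ are universal, unless a subscript or the text indicates a further dependence.

The first two propositions are essentially contained in \cite{FS}. We include proofs because we need subsolutions and measurable coefficients. The duality with the Monge--Amp\`ere equation is a known device; compare the appendix of \cite{AFL}.

\begin{Proposition}[Gain of integrability]\label{prop_rh}
Let $w\ge0$ be a subsolution in $\Omega$, and let $B_t(y)\Subset\Omega$. For $0<s<t$,
\[
\|w\|_{L^{d'}(B_s(y))}\le\frac C{t-s}\,\|w\|_{L^1(B_t(y))}.
\]
\end{Proposition}

\begin{proof}
Suppose first $y=0$, $t=1$ and $s=1/2$. Let $f\in\mathcal C^\infty(\overline{B_1})$ be positive. By \cite{CNS}, there is a convex $\phi\in\mathcal C^\infty(\overline{B_1})$ with $\det D^2\phi=f^d$ and $\phi=0$ on $\partial B_1$. Aleksandrov's estimate and convexity give $|\phi|+|D\phi|\le C\|f\|_{L^d(B_1)}$ in $B_{3/4}$. Moreover, $L\phi\ge\lambda\Delta\phi\ge d\lambda f$. Take $0\le\zeta\in\mathcal C_c^\infty(B_{3/4})$ with $\zeta=1$ in $B_{1/2}$. Testing with $-\zeta\phi\ge0$, we get
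\[
d\lambda\int_{B_{1/2}}wf\le-\int w\left(2AD\zeta\cdot D\phi+\phi L\zeta\right)\le C\|f\|_{L^d(B_1)}\|w\|_{L^1(B_1)}.
\]
The claim follows by duality. In the general case, cover $B_s(y)$ by balls of radius $(t-s)/2$, centered in it, whose doubles have bounded overlap, and add the rescaled estimates.
\end{proof}

Taking $w=|u|$, we see that our theorems also control the $L^{d'}$ means of $u$.

\begin{Proposition}[Non-negative solutions as weights]\label{prop_weight}
Let $W\ge0$, $W\not\equiv0$, be a solution in $\Omega$. If $B_{2r}(y)\subset\Omega$, then
\begin{equation}\label{eq_doubling}
W(B_{3r/2}(y))\le C\,W(B_{r/4}(y)).
\end{equation}
Any two balls compactly contained in $\Omega$ have positive and comparable $W$-measures, with a constant depending only on $d$, $\lambda$, $\Lambda$, $\Omega$ and the two balls. Moreover, for a universal $\theta\in(0,1]$,
\begin{equation}\label{eq_ainfty}
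\frac{|F|}{|B_r|}\le C\left(\frac{W(F)}{W(B_r(y))}\right)^\theta\qquad\text{for measurable }F\subset B_r(y).
\end{equation}
In particular, $W>0$ a.e.
\end{Proposition}

\begin{proof}
We may take $y=0$ and $r=1$. For $\phi=(3-|x|^2)_+^N$, with $N\ge3$,
\[
L\phi=2N(3-|x|^2)_+^{N-2}\left[2(N-1)Ax\cdot x-(3-|x|^2)\operatorname{tr}A\right].
\]
For a large universal $N$, we have $L\phi\ge0$ outside $B_{1/4}$ and $L\phi\ge1$ in $B_{3/2}\setminus B_{1/4}$. Also, $L\phi\ge-C$ in $B_{1/4}$. Since $\int WL\phi=0$, we obtain \eqref{eq_doubling}. The second assertion follows by using \eqref{eq_doubling} along chains of balls.

Cover $B_1$ by a universal number of cubes $Q$ of diameter $1/10$ that meet it. Each $W(Q)$ is comparable to $W(B_1)$. By \eqref{eq_doubling} and Proposition \ref{prop_rh}, $W$ is doubling and satisfies $(\fint_{Q'}W^{d'})^{1/d'}\le C\fint_{Q'}W$ on all cubes $Q'\subset Q$. By \cite{CF}, these two properties imply $|F|/|Q|\le C(W(F)/W(Q))^\theta$ for $F\subset Q$, with universal $C$ and $\theta$. Adding over the cubes gives \eqref{eq_ainfty}.
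\end{proof}

For regular coefficients, the next result belongs to the theory of normalized adjoint solutions \cite{Bau,EK}. We derive it from admissibility alone, by De Giorgi's iteration.

\begin{Proposition}[Regularity of the quotient]\label{prop_quot}
Let $(u,W)$ be admissible in $\Omega$. Then $v:=u/W$ has a continuous representative. There is a universal $\gamma\in(0,1)$ such that, if $B_{2r}(y)\subset\Omega$ and $0<s\le r$,
\begin{equation}\label{eq_quot}
\sup_{B_{r/2}(y)}|v|\le\frac C{W(B_r(y))}\int_{B_r(y)}|u|,\qquad
\osc_{B_s(y)}v\le C\left(\frac sr\right)^\gamma\osc_{B_r(y)}v.
\end{equation}
If $u\ge0$ in a ball, then either $v>0$ or $v\equiv0$ in that ball. Finally, $S_0[u]=\{v=0\}$.
\end{Proposition}

\begin{proof}
Normalize so that $y=0$, $r=1$ and $W(B_1)=1$. For $\ell>0$, set
\[
t_j:=\tfrac12+2^{-j-1},\qquad\ell_j:=(1-2^{-j})\ell,\qquad Y_j:=\frac1\ell\int_{B_{t_j}}(u-\ell_jW)_+.
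\]
The set $F_j:=\{v>\ell_{j+1}\}\cap B_{t_{j+1}}$ satisfies $W(F_j)\le2^{j+1}Y_j$. H\"older's inequality, \eqref{eq_ainfty} and Proposition \ref{prop_rh} give
\[
Y_{j+1}\le\frac{|F_j|^{1/d}}\ell\,\|(u-\ell_jW)_+\|_{L^{d'}(B_{t_{j+1}})}\le C\,4^j\,Y_j^{1+\theta/d}.
\]
Hence $Y_j\to0$ if $Y_0$ is below a universal threshold, which is the case whenever $\ell>C\int_{B_1}|u|$. For such $\ell$ we get $v\le\ell$ a.e.\ in $B_{1/2}$. The same applies to $-u$, and the first estimate follows, with the essential supremum.

Suppose now $u\ge0$ and $u\not\equiv0$ in $B_{2r}(y)$. Since $|W-cu|=|c|\,|u-W/c|$ for $c\ne0$, the reversed pair $(W,u)$ is admissible in that ball. Multiplying the first estimates for $(u,W)$ and for $(W,u)$, we obtain the Harnack inequality
\[
\operatorname*{ess\,sup}_{B_{r/2}(y)}v\le C\operatorname*{ess\,inf}_{B_{r/2}(y)}v.
\]
Apply it to $v-\operatorname{ess\,inf}_{B_t(y)}v$ and to $\operatorname{ess\,sup}_{B_t(y)}v-v$. This shows that the essential oscillation drops by a universal factor from $B_t(y)$ to $B_{t/4}(y)$. Continuity and the second estimate follow.

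The Harnack inequality also shows that the zero set of $v$ is open in any ball where $u\ge0$, which gives the stated alternative. Thus $v(x_0)\ne0$ if $u$ has a strict sign a.e.\ near $x_0$. The converse holds because $v$ is continuous and $W>0$ a.e.
\end{proof}

\begin{Remark}
Suppose $u$ takes both signs in a ball $B$. Then $v>0$ in a small ball of $B$ and $v<0$ in a translate of it. Each segment joining corresponding points meets $S_0[u]$. So a projection of $S_0[u]\cap B$ contains a $(d-1)$-dimensional disc, and $\Hd^{d-1}(S_0[u]\cap B)>0$.
\end{Remark}

Admissible pairs form a compact class, even when the coefficients do not converge.

\begin{Proposition}[Sequential stability]\label{prop_stab}
Let $3/4\le R_n\le1$ with $R_n\to1$. Let $(u_n,W_n)$ be admissible in $B_{R_n}$ for matrices $A_n$ satisfying A\ref{A1}. Suppose $W_n(B_{1/2})=1$ and $\limsup_n\|u_n\|_{L^1(B_R)}<\infty$ for every $R<1$. Then there are a matrix $A_\infty$ satisfying A\ref{A1} and a pair $(vW,W)$, admissible in $B_1$ for $A_\infty$, with the following properties. Along a subsequence, $v_n:=u_n/W_n\to v$ locally uniformly and, for every continuous $\Phi:\R\to\R$,
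\begin{equation}\label{eq_weak}
W_n\Phi(v_n)\rightharpoonup W\Phi(v),\qquad A_nW_n\Phi(v_n)\rightharpoonup A_\infty W\Phi(v)
\end{equation}
weakly in $L^{d'}_{loc}(B_1)$. If $A_n\to A$ a.e., then $A_\infty=A$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop_weight}, for each ball $B\Subset B_1$ the numbers $W_n(B)$ eventually lie between two positive constants. Hence $W_n$ is bounded in $L^{d'}_{loc}$, by Proposition \ref{prop_rh}. Also, $v_n$ is locally bounded and equicontinuous, by Proposition \ref{prop_quot}. Along a subsequence, $v_n\to v$ locally uniformly, $W_n\rightharpoonup W$ and $A_nW_n\rightharpoonup M$.

We have $W(B_{1/2})=1$ and $\lambda W\,Id\le M\le\Lambda W\,Id$. So $M=A_\infty W$ for some $A_\infty$ satisfying A\ref{A1}, and \eqref{eq_weak} follows. The choices $\Phi(t)=1$, $t$ and $|t-c|$ show that $(vW,W)$ is admissible. If $A_n\to A$ a.e., the convergence also holds in $L^d$, whence $M=AW$.
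\end{proof}

We close this section by identifying admissible solutions.

\begin{Proposition}[Criteria for admissibility]\label{prop_adm}
Suppose A\ref{A1} holds. A weak solution $u$ to \eqref{eq_main} is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] There are matrices $A_n\in\mathcal C^\infty(\R^d)$ satisfying A\ref{A1}, with $A_n\to A$ a.e.\ in $B_1$, and solutions $u_n$ to the corresponding equations such that $u_n\rightharpoonup u$ weakly in $L^1_{loc}(B_1)$.
\item[(b)] $A\in VMO_{loc}(B_1)$ and $u\in L^p_{loc}(B_1)$ for some $1<p<\infty$.
\item[(c)] $d=2$ and $u\in L^2_{loc}(B_1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider (a). Each $u_n$ is smooth, by Weyl's lemma. Let $G_n$ be the Green's function of $L_n:=a_n^{ij}\partial^2_{x_ix_j}$ in $B_3$, and fix $z$ with $|z|=2$. A multiple $W_n$ of $G_n(z,\cdot)$ is a smooth positive solution in $B_1$ with $W_n(B_{1/2})=1$. For smooth $\Phi$ and $v_n=u_n/W_n$, the equations for $W_n$ and $u_n$ give
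\[
\partial^2_{x_ix_j}\left(a_n^{ij}W_n\Phi(v_n)\right)=W_n\Phi''(v_n)\,A_nDv_n\cdot Dv_n.
\]
Approximating $|t-c|$ by smooth convex functions, we see that $(u_n,W_n)$ is admissible. Proposition \ref{prop_stab} now proves (a).

For (b) and (c), let $q=p/(p-1)$, with $p=2$ in case (c). Fix $R<1$ and set $X:=W^{2,q}(B_R)\cap W^{1,q}_0(B_R)$. Let $A_n$ be mollifications of $\zeta A+(1-\zeta)\lambda Id$, where $\zeta\in\mathcal C_c^\infty(B_1;[0,1])$ equals $1$ near $\overline{B_R}$.

We use the following solvability theorem: $L$ and $L_n$ are isomorphisms from $X$ onto $L^q(B_R)$, and their inverses are bounded uniformly in $n$. In case (b) this is \cite{CFL} (see also \cite{Kry}), where the bound depends on the coefficients only through their ellipticity and VMO modulus. In case (c) it is \cite{Tal}, since planar uniformly elliptic matrices satisfy the Cordes condition.

By duality, there is a bounded sequence $u_n\in L^p(B_R)$ such that
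\[
\int_{B_R}u_nL_n\phi=\int_{B_R}uL\phi\qquad\text{for all }\phi\in X.
\]
The right-hand side vanishes for $\phi\in\mathcal C^2_c(B_R)$, so $u_n$ is a solution for $A_n$ in $B_R$. Since $L_n\phi\to L\phi$ in $L^q$, any weak limit $\tilde u$ of $u_n$ satisfies $\int_{B_R}(\tilde u-u)L\phi=0$ for all $\phi\in X$. As $L$ is onto, $\tilde u=u$. By (a), $u$ is admissible in $B_R$. Finally, let $R\to1$ and apply Proposition \ref{prop_stab} with $A_n=A$ and $u_n=u$.
\end{proof}

\section{Improved regularity for measurable coefficients}\label{sec_thm1}

Here we prove Theorem \ref{thm1}. If $u$ is admissible, then
\[
\mu:=\partial^2_{x_ix_j}\left(a^{ij}|u|\right)
\]
is a non-negative Radon measure. For harmonic $u$, it is $2|Du|$ times the surface measure of the nodal set. The main step is to show that $\mu$ controls $u$ around each nodal point.

\begin{Proposition}[Decay lemma]\label{prop_key}
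Suppose A\ref{A1} holds. Let $u$ be admissible in $B_1$, let $x_0\in S_0[u]$ and let $B_r(x_0)\Subset B_1$. Then
\[
m(x_0,r/2)\le\tfrac14\,m(x_0,r)+C\,r^{2-d}\mu(B_r(x_0)).
\]
\end{Proposition}

\begin{proof}
Suppose no universal $C$ works. After rescaling, we find matrices $A_n$ satisfying A\ref{A1} and pairs $(u_n,W_n)$, admissible in $B_1$, such that $W_n(B_{1/2})=1$, $v_n(0)=0$ and
\[
\fint_{B_1}|u_n|=1,\qquad\fint_{B_{1/2}}|u_n|>\frac14+n\,\mu_n(B_1).
\]
In particular, $\mu_n(B_1)\le2^d/n$. Let $A_\infty$ and $(u_\infty,W)=(vW,W)$ be given by Proposition \ref{prop_stab}. Then $v(0)=0$. We use \eqref{eq_weak} with $\Phi(t)=|t|$. It gives $\fint_{B_{1/2}}|u_\infty|\ge1/4$ and, for $\phi\in\mathcal C^2_c(B_1)$,
\[
\int|u_\infty|\,A_\infty:D^2\phi=\lim_{n\to\infty}\int\phi\,d\mu_n=0.
\]
Thus $|u_\infty|$ is a solution for $A_\infty$.

We claim that $(|u_\infty|,W)$ is admissible. For $c\le0$, the function $|u_\infty|-cW$ is a non-negative solution. For $c>0$,
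\[
(|u_\infty|-cW)_+=(u_\infty-cW)_++(-u_\infty-cW)_+
\]
is a sum of subsolutions. This proves the claim. The quotient of this pair is $|v|$, which is non-negative and vanishes at the origin. By Proposition \ref{prop_quot}, $v\equiv0$ in $B_1$. This contradicts $\fint_{B_{1/2}}|u_\infty|\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\|u\|_{L^1(B_1)}=1$. Testing with a cut-off function gives $\mu(B_{3/4})\le C$. Set $s:=d-2+\beta$ and
\[
\mathcal M(x_0):=\sup_{0<r\le1/4}r^{-s}\mu(B_r(x_0)),\qquad x_0\in B_{1/2}.
\]
For $x_0\in S_0[u]\cap B_{1/2}$, let $h(r):=r^{-\beta}m(x_0,r)$. Since $2^\beta\le2$, Proposition \ref{prop_key} yields
\[
h(r/2)\le\tfrac12h(r)+C\mathcal M(x_0)\qquad\text{for }r\le1/4.
\]
We also have $h(1/4)\le C$, and $h(r')\le Ch(r)$ for $r/2\le r'\le r$. By iteration,
\[
K_\beta(x_0)\le C_0\left(1+\mathcal M(x_0)\right),
\]
with $C_0$ universal.

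If $t\le2C_0$, the theorem follows from $\Hd^s_\infty(B_{1/2})\le1$. If $t>2C_0$, each nodal point with $K_\beta(x_0)>t$ is the center of a ball $B_r(x_0)\subset B_{3/4}$ with $r^s<2C_0\,\mu(B_r(x_0))/t$. By Vitali's lemma, we can select disjoint balls among these, of radii $r_i$, whose five-fold enlargements cover all such points. Then
\[
\sum_i(5r_i)^s\le\frac Ct\,\mu(B_{3/4})\le\frac Ct,
\]
which is the desired estimate. Letting $t\to\infty$, we find that $K_\beta<\infty$ at $\Hd^s$-almost every point of $S_0[u]\cap B_{1/2}$. The last assertion follows by applying this in countably many balls compactly contained in $B_1$.
\end{proof}

\section{Improved regularity at a given nodal point}\label{sec_thm2}

We turn to Theorem \ref{thm2}. In this section and the next, we move $x_0$ to the origin, so that $(u,W)$ is admissible in $B_{1/2}$ and $v(0)=0$. All radii $r$ lie in $(0,1/4]$. We write $m(r):=m(0,r)$ and $\oW(r):=\fint_{B_r}W$. H\"older's inequality and Proposition \ref{prop_rh} give
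\begin{equation}\label{eq_error}
\fint_{B_{r/2}}|A-\oA_r|\,|u|\le C\,\omega(r)\,m(r),
\end{equation}
and likewise with $W$ and $\oW$ in place of $u$ and $m$.

We approximate $u$ by averages adapted to the coefficients. Fix a smooth radial $g\ge0$ with $\int g=1$ and $g(0)>0$, compactly supported in $\{|x|<1/(4\sqrt\Lambda)\}$. For a constant matrix $M$ satisfying A\ref{A1}, let
\[
g^M_t(x):=t^{-d}(\det M)^{-1/2}g\left(M^{-1/2}x/t\right).
\]
This kernel has unit mass and is supported in $B_{t/4}$. Define
\[
U_r:=u*g_r^{\oA_r},\qquad V_r:=W*g_r^{\oA_r}.
\]

\begin{Proposition}[Approximation lemma]\label{prop_approx}
Let $l\ge0$ be an integer, $0<\sigma<1$ and $\sigma r\le s\le r$. In $B_{r/4}$ we have
\begin{align}
|D^lU_r|&\le C_l\,r^{-l}m(r),\label{eq_U1}\\
|D^l(U_s-U_r)|&\le C_{l,\sigma}\,r^{-l}\omega(r)m(r),\label{eq_U2}\\
|D^l(\oA_r:D^2U_r)|&\le C_l\,r^{-l-2}\omega(r)m(r).\label{eq_U3}
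\end{align}
The same estimates hold with $V$ and $\oW$ in place of $U$ and $m$. Moreover, for $s=\sigma r$ and $\delta:=C\sigma^\gamma m(r)/\oW(r)$, we have in $B_{r/4}$
\begin{equation}\label{eq_U4}
|U_s-vV_s|\le\delta V_s,\qquad|u|*g_s^{\oA_s}\le|U_s|+2\delta V_s.
\end{equation}
\end{Proposition}

\begin{proof}
For $x\in B_{r/4}$, all the integrals below involve only $B_{r/2}$. Estimate \eqref{eq_U1} is immediate. By the equation,
\[
\oA_r:D^2U_r(x)=\int u(y)\,(\oA_r-A(y)):D^2g_r^{\oA_r}(x-y)\,dy.
\]
Differentiating in $x$ and using \eqref{eq_error}, we get \eqref{eq_U3}.

Since $g$ is radial, $xg(x)=-DG(x)$ for a smooth radial $G$ supported in the same ball. Define $G^M_t$ from $G$ as above. Then $\partial_tg^M_t=t\,M:D^2G^M_t$, and the equation gives the mean value formula
\begin{equation}\label{eq_mean}
u*(g^M_r-g^M_s)(x)=\int_s^rt\int u(y)\,(M-A(y)):D^2G^M_t(x-y)\,dy\,dt.
\end{equation}
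Take $M=\oA_r$ and differentiate in $x$. By \eqref{eq_error}, the function $U_r-u*g_s^{\oA_r}$ satisfies the bound in \eqref{eq_U2}. On the convex set of matrices satisfying A\ref{A1}, the map $M\mapsto g_1^M$ is Lipschitz with values in $\mathcal C^l$. By \eqref{eq_omega}, the function $u*g_s^{\oA_r}-U_s$ therefore satisfies that bound too. This proves \eqref{eq_U2}. The arguments for $W$ are the same.

Finally, let $s=\sigma r$. By \eqref{eq_quot},
\[
\osc_{B_{s/4}(x)}v\le C\sigma^\gamma\sup_{B_{r/2}}|v|\le\delta.
\]
Since $u=vW$, this gives the first inequality in \eqref{eq_U4}. It also gives $|u|*g_s^{\oA_s}\le(|v|+\delta)V_s$, and the second inequality follows.
\end{proof}

A first consequence is a two-sided bound for the weight.

\begin{Proposition}\label{prop_W}
The numbers $V_r(0)$ and $\oW(r)$ are universally comparable, and
\[
C^{-1}E(r)^{-C}\le\oW(r)\le C\,E(r)^C.
\]
\end{Proposition}

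\begin{proof}
We have $g_r^{\oA_r}\ge cr^{-d}$ in $B_{cr}$, for a universal $c>0$. By \eqref{eq_doubling}, the numbers $V_r(0)$ and $\oW(s)$ are then comparable for $r/2\le s\le r$. In particular, $V_{r/2}(0)/V_r(0)$ is bounded below. By \eqref{eq_U2}, this ratio differs from $1$ by at most $C\omega(r)$. Hence
\[
\left|\log V_{r/2}(0)-\log V_r(0)\right|\le C\omega(r).
\]
Add these inequalities over dyadic radii and use \eqref{eq_sum}. To conclude, note that $\oW(1/4)$ is comparable to $1$, by Proposition \ref{prop_weight} and the normalization in Theorem \ref{thm2}.
\end{proof}

Next we estimate $u$ at a smaller scale by the Taylor coefficients of $U_r$.

\begin{Proposition}\label{prop_step}
For every integer $k\ge1$ there are $\rho\in(0,1/8]$ and $C_k$, depending only on $k$, $d$, $\lambda$ and $\Lambda$, such that
\[
m(\rho r)\le C_k\sum_{l=1}^kr^l|D^lU_r(0)|+\left(\tfrac14\rho^{k+1/2}+C_k\,\omega(r)\right)m(r).
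\]
\end{Proposition}

\begin{proof}
Let $0<\sigma\le\rho\le1/8$ and $s=\sigma r$. We have
\[
\int_{B_{\rho r}}|u|\le\int_{B_{2\rho r}}|u|*g_s^{\oA_s}\qquad\text{and}\qquad\int_{B_{2\rho r}}V_s\le W(B_r).
\]
Thus \eqref{eq_U4} and \eqref{eq_U2} give
\[
m(\rho r)\le2^d\sup_{B_{2\rho r}}|U_r|+\left(C\rho^{-d}\sigma^\gamma+C_\sigma\omega(r)\right)m(r).
\]
By Taylor's formula and \eqref{eq_U1},
\[
\sup_{B_{2\rho r}}|U_r|\le|U_r(0)|+\sum_{l=1}^kr^l|D^lU_r(0)|+C_k\rho^{k+1}m(r).
\]
Since $v(0)=0$, \eqref{eq_U4} yields $|U_s(0)|\le\delta V_s(0)$. Also, $V_s(0)\le(C+C_\sigma\omega(r))\oW(r)$, by \eqref{eq_U1} and \eqref{eq_U2}. Using \eqref{eq_U2} once more, we get
\[
|U_r(0)|\le\left(C\sigma^\gamma+C_\sigma\omega(r)\right)m(r).
\]
Altogether, the coefficient of $m(r)$ is at most $C_k\rho^{k+1}+C\rho^{-d}\sigma^\gamma+C_\sigma\omega(r)$. Choose $\rho$, and then $\sigma$, so that each of the first two terms is at most $\rho^{k+1/2}/8$.
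\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\rho$ from Proposition \ref{prop_step} with $k=1$. Set
\[
r_j:=\rho^j/4,\qquad\omega_j:=\omega(r_j),\qquad n_j:=m(r_j)/r_j,\qquad b_j:=|DU_{r_j}(0)|.
\]
That proposition and \eqref{eq_U2} give, with a universal $C_*$,
\[
n_{j+1}\le C_*b_j+\left(\tfrac14+C\omega_j\right)n_j,\qquad b_{j+1}\le b_j+C\omega_jn_j.
\]
Therefore $X_j:=\max\{n_j,2C_*b_j\}$ satisfies $X_{j+1}\le(1+C\omega_j)X_j$. By \eqref{eq_U1}, $X_0\le Cm(1/4)$. From \eqref{eq_sum} we infer $n_j\le CE(r_j)^Cm(1/4)$. For $r_{j+1}<r\le r_j$ we have $m(r)\le Cm(r_j)$ and $E(r_j)\le E(r)$. Hence
\[
m(r)\le C\,r\,E(r)^C\,m(1/4)\qquad\text{for }r\le1/4.
\]
For $r\le1/8$, \eqref{eq_quot} gives $\sup_{B_r}|v|\le Cm(2r)/\oW(2r)$, and Proposition \ref{prop_W} completes the proof.
\end{proof}

\begin{Remark}
Every point $x_0$ is a nodal point of $u-v(x_0)W$. Consequently, if $A$ is VMO, every solution $u\in L^p_{loc}$, $p>1$, factors as $u=vW$ with $v\in\mathcal C^\beta_{loc}(B_1)$ for all $\beta<1$. The roughness of $u$ is carried by the positive factor $W$, which explains the gain on the nodal set.
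\end{Remark}

\section{Order of vanishing of the solutions}\label{sec_thm3}

The proof of Theorem \ref{thm3} is by induction on the order. The following alternative is the inductive step.

\begin{Proposition}\label{prop_alt}
Suppose A\ref{A1} and A\ref{A2} hold. Let $k\ge1$ be an integer, and suppose $m(r)=O(r^{k-1/2})$. Then either $m(r)=O(r^{k+1/2})$, or \eqref{eq_order} holds for some $c>0$. In the second case, $|D^kU_{r_j}(0)|\ge cE(r_j)^{-C_k}$ along a sequence $r_j\to0$.
\end{Proposition}

\begin{proof}
In this proof, $C$ may depend on $k$. Take $\rho$ from Proposition \ref{prop_step} and let $\tau:=\rho^{1/2}<1/2$. Set
\[
r_j:=\rho^j/4,\qquad\omega_j:=\omega(r_j),\qquad n_j:=r_j^{-k}m(r_j),\qquad T_j:=D^kU_{r_j}(0).
\]
By \eqref{eq_U1} and \eqref{eq_U2},
\begin{equation}\label{eq_T}
|T_j|\le Cn_j,\qquad|T_{j+1}-T_j|\le C\omega_jn_j.
\end{equation}
For $l<k$, the hypothesis and \eqref{eq_U1} show that $D^lU_{r_j}(0)\to0$. Adding \eqref{eq_U2} over the scales below $r_i$, we obtain
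\[
r_i^{l-k}|D^lU_{r_i}(0)|\le C\sum_{h\ge i}\rho^{h-i}\omega_hn_h.
\]
Proposition \ref{prop_step} then gives
\begin{equation}\label{eq_n}
n_{i+1}\le C|T_i|+\frac\tau4n_i+C\sum_{h\ge i}\rho^{h-i}\omega_hn_h.
\end{equation}

Let $\varepsilon>0$ be small, and choose $J$ so that $\omega_i\le\varepsilon$ for $i\ge J$. The constants $C$ below do not depend on $\varepsilon$ or $J$. With $e_j:=\tau^{j-J}n_J$, we claim that
\begin{equation}\label{eq_claim}
n_j\le C|T_j|+2e_j\qquad\text{for }j\ge J.
\end{equation}
Fix $j\ge J$ and let $N:=\sup_{i\ge J}\tau^{|i-j|}n_i$. This is finite, since $n_i=O(\tau^{-i})$ by hypothesis. For $h\ge J$ we have $n_h\le\tau^{-|h-j|}N$. Using \eqref{eq_T} and $\rho=\tau^2$, and summing geometric series, we get for $i\ge J$
\[
|T_i|\le|T_j|+C\varepsilon\tau^{-|i-j|}N,\qquad
\sum_{h\ge i}\rho^{h-i}\omega_hn_h\le C\varepsilon\tau^{-|i-j|}N.
\]
Insert these bounds in \eqref{eq_n}. Since $\tau^{|i+1-j|}\le\min\{1,\tau^{|i-j|-1}\}$,
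\[
\tau^{|i+1-j|}n_{i+1}\le C|T_j|+\left(\tfrac14+C\varepsilon\right)N\le C|T_j|+\tfrac12N,
\]
if $\varepsilon$ is small. The remaining term in the definition of $N$, that of index $J$, equals $e_j$. Hence $N\le e_j+C|T_j|+N/2$. As $n_j\le N$, this proves \eqref{eq_claim}.

If $|T_j|\le e_j$ for all $j\ge J$, then $n_j=O(\tau^j)$. This means that $m(r)=O(r^{k+1/2})$.

Otherwise, $|T_j|>e_j$ for some $j=j_0\ge J$. Whenever this inequality holds, \eqref{eq_claim} and \eqref{eq_T} give
\begin{equation}\label{eq_persist}
C^{-1}|T_j|\le n_j\le C|T_j|,\qquad|T_{j+1}-T_j|\le C\omega_j|T_j|.
\end{equation}
We choose $\varepsilon$ so that, in addition, $C\varepsilon\le1/2$ here. Then $|T_{j+1}|\ge|T_j|/2>e_{j+1}$. By induction, \eqref{eq_persist} holds for all $j\ge j_0$. It follows that $\left|\log|T_{j+1}|-\log|T_j|\right|\le C\omega_j$. By \eqref{eq_sum}, both $|T_j|$ and $n_j$ lie between $cE(r_j)^{-C}$ and $c^{-1}E(r_j)^C$ for $j\ge j_0$, for some $c>0$. Finally, $\rho^dm(r_{j+1})\le m(r)\le\rho^{-d}m(r_j)$ for $r_{j+1}\le r\le r_j$. This gives \eqref{eq_order}, with a smaller $c$.
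\end{proof}

Under A\ref{A3} we can identify a limiting polynomial. Define
\[
\widetilde\omega(r):=r+\sum_{i\ge0}\omega(2^{-i}r)+\sum_{i\ge1,\ 2^ir\le1/4}2^{-i}\omega(2^ir).
\]
Assumption A\ref{A3} implies $\widetilde\omega(r)\to0$; for the last sum, use dominated convergence. If $\omega(r)=O(r^\alpha)$ with $0<\alpha<1$, then $\widetilde\omega(r)=O(r^\alpha)$.

\begin{Proposition}\label{prop_poly}
Suppose A\ref{A1} and A\ref{A3} hold, and $m(r)=O(r^k)$ for an integer $k\ge0$. There is a homogeneous polynomial $P_*$ of degree $k$, possibly zero, such that $D^kU_r(0)\to D^kP_*$, $A_0:D^2P_*=0$ and
\[
\sup_{B_{r/4}}|U_r-P_*|=O\left(r^k\widetilde\omega(r)\right).
\]
The same holds with $V$ and $\oW$ in place of $U$ and $m$.
\end{Proposition}

\begin{proof}
By \eqref{eq_U2}, for $r/2\le s\le r$ and $l\le k+1$,
\begin{equation}\label{eq_tele}
\sup_{B_{r/4}}|D^l(U_s-U_r)|=O\left(r^{k-l}\omega(r)\right).
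\end{equation}
Hence $D^kU_r(0)$ has a limit as $r\to0$, which defines $P_*$. For $l<k$, \eqref{eq_U1} gives $D^lU_r(0)\to0=D^lP_*(0)$. Adding \eqref{eq_tele} over the radii $2^{-i}r$, we get
\[
|D^l(U_r-P_*)(0)|=O\left(r^{k-l}\widetilde\omega(r)\right)\qquad\text{for }l\le k.
\]
For $l=k+1$, add \eqref{eq_tele} over the radii $2^ir\le1/4$, $i\ge1$, and use \eqref{eq_U1} at the largest one. This gives $\sup_{B_{r/4}}|D^{k+1}U_r|=O(\widetilde\omega(r)/r)$. The estimate now follows from Taylor's formula.

If $k\ge2$, let $r\to0$ in \eqref{eq_U3}, with $l=k-2$, at the origin. We find $D^{k-2}(A_0:D^2P_*)=0$, so $A_0:D^2P_*=0$ by homogeneity. For $k<2$ this identity is trivial. Only \eqref{eq_U1}--\eqref{eq_U3} were used, so the proof applies to $W$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2} and A\ref{A2}, $m(r)=O(r^{1/2})$. Apply Proposition \ref{prop_alt} with $k=1,2,\ldots$ in turn. If its first alternative always occurs, then $m(r)=O(r^N)$ for every $N$. Otherwise, \eqref{eq_order} holds for some $k\ge1$.

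Suppose we are in the second case and A\ref{A3} holds. Then $E$ is bounded and $m(r)=O(r^k)$. The polynomial $P_*$ of Proposition \ref{prop_poly} is non-zero, by the last assertion of Proposition \ref{prop_alt}. By Proposition \ref{prop_W}, $\oW(r)$ and $V_r(0)$ stay between positive constants. So Proposition \ref{prop_poly}, applied to $W$ with $k=0$, yields a constant $w_0>0$ with $\sup_{B_{r/4}}|V_r-w_0|\to0$.

Fix $\sigma\in(0,1)$. By \eqref{eq_U2}, we have $U_{\sigma r}=P_*+o(r^k)$ and $V_{\sigma r}=w_0+o(1)$, uniformly in $B_{r/4}$. Divide the first inequality in \eqref{eq_U4} by $V_{\sigma r}$. We obtain
\[
\limsup_{r\to0}\,r^{-k}\sup_{B_{r/4}}\left|v-\frac{P_*}{w_0}\right|\le C\sigma^\gamma\sup_{r\le1/4}\frac{m(r)}{r^k\,\oW(r)}.
\]
The last supremum is finite and independent of $\sigma$. Letting $\sigma\to0$ proves the theorem, with $P=P_*/w_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
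The matrix $A$ is continuous. If $A\in\mathcal C^\alpha_{loc}$, solutions in $L^1_{loc}$ are continuous \cite{Sjo}. So in all cases Proposition \ref{prop_adm}(b) provides an admissible pair $(u,W)$.

For coefficients of Dini mean oscillation, a non-negative solution belongs to every $L^q_{loc}$ with $q<\infty$ \cite[Theorem 2.1]{BS}, is continuous \cite[Theorem 1.10]{DK}, and satisfies the Harnack inequality \cite[Lemma 4.2]{DEK}. Thus $W$ is continuous and positive. It follows that $u=vW$ is continuous and $S_0[u]=\{u=0\}$.

After a translation and a dilation, we may assume that $x_0=0$ and that $W$ lies between two positive constants. Constants may now depend on these bounds. By \eqref{eq_quot},
\begin{equation}\label{eq_sup}
\sup_{B_{r/2}}|u|\le C\,m(r).
\end{equation}
Hence \eqref{eq_error} holds, for $u$ and for $W$, with $\omega$ replaced by the $L^1$ oscillation $\fint_{B_r}|A-\oA_r|$. So does \eqref{eq_omega}. Apart from boundedness, these are the only consequences of the definition of $\omega$ that we have used. Therefore Theorem \ref{thm3} holds with the $L^1$ oscillation, which satisfies A\ref{A3}. Together with \eqref{eq_sup} and the continuity of $W$, it gives the stated alternative. Since $w_0=W(0)$, the polynomial is $P_*$.

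Finally, let $A\in\mathcal C^\alpha$, suppose the order $k$ is finite, and take $x\in B_{r/4}$. Use \eqref{eq_mean} with $M=A(x)$ and let $s\to0$. As $|u|=O(r^k)$ in $B_{r/2}$,
\[
\left|u*g_r^{A(x)}(x)-u(x)\right|=O\left(r^k\int_0^rt^{\alpha-1}dt\right)=O(r^{k+\alpha}).
\]
Since $|A(x)-\oA_r|=O(r^\alpha)$, we also have $u*g_r^{A(x)}(x)-U_r(x)=O(r^{k+\alpha})$. By Proposition \ref{prop_poly}, $\sup_{B_{r/4}}|u-P_*|=O(r^{k+\alpha})$.
\end{proof}

\section{Optimality of the results}\label{sec_ex}

Our main examples come from a single construction, modeled on the Beurling--Ahlfors extension \cite{BA}. A non-zero Radon measure $\nu$ on $\R$ is \emph{doubling} if adjacent intervals of equal length have uniformly comparable measures.

For $x=(x_1,x_2,x')\in\R^d$ with $x_1\ne0$, let $I_x:=(x_2-|x_1|,x_2+|x_1|)$. Let $\pi_x$ be the probability measure on $(-1,1)$ obtained by pushing $\nu|_{I_x}/\nu(I_x)$ forward under $t\mapsto(x_2-t)/x_1$. Define
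\[
A(x):=\left(\int\begin{pmatrix}1&s\\s&s^2\end{pmatrix}d\pi_x(s)\right)\oplus Id_{d-2},\qquad W(x):=\frac{\nu(I_x)}{2|x_1|},\qquad u:=x_1W.
\]

\begin{Proposition}\label{prop_ex}
If $\nu$ is doubling, then $A$ is uniformly elliptic, $(u,W)$ is admissible and $S_0[u]=\{x_1=0\}$. For $x_0=(0,t,x')$, the mean $m(x_0,r)$ is comparable to $\nu((t-r,t+r))$. All constants depend only on $d$ and the doubling constant.
\end{Proposition}

\begin{proof}
By doubling, $\pi_x$ gives mass at least $c>0$ to both $(-1,-1/2)$ and $(1/2,1)$. On one of these intervals, $|\xi_1+s\xi_2|\ge|\xi_1|+|\xi_2|/2$. This proves ellipticity. By Fubini's theorem, $W\in L^1_{loc}$.

If $\nu=f\,dt$ with $f$ smooth, the upper block of $WA$ equals
\[
\frac12\int_{-1}^1f(x_2-sx_1)\begin{pmatrix}1&s\\s&s^2\end{pmatrix}ds.
\]
Since $(\partial_{x_1}+s\partial_{x_2})f(x_2-sx_1)=0$ and $W$ does not depend on $x'$, we get $\partial_{x_j}(a^{ij}W)=0$ for every $i$. This identity extends to general $\nu$, because mollifying $\nu$ amounts to mollifying $WA$ in $x_2$. Consequently, for smooth $\Phi$,
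\[
\partial^2_{x_ix_j}\left(a^{ij}W\Phi(x_1)\right)=W\Phi''(x_1).
\]
So $(u,W)$ is admissible, with quotient $v=x_1$. The assertion on $m$ follows from $|u(x)|=\nu(I_x)/2$ and doubling.
\end{proof}

\begin{Remark}[Theorem \ref{thm1} is optimal]\label{rem_dim}
Given $\beta\in(0,1)$, choose $q\in(0,1/3)$ with
\[
-2q\log q-(1-2q)\log(1-2q)=\beta\log3.
\]
Let $\nu$ give unit mass to each interval $[n,n+1)$, and split the mass of each triadic interval among its thirds in the proportions $q$, $1-2q$, $q$. Adjacent triadic intervals of equal length have mass ratio at most $(1-2q)/q$, so $\nu$ is doubling.

Let $I_n(t)$ be the triadic interval of length $3^{-n}$ containing $t$. Under $\nu|_{[0,1)}$, the sequence $\log(3^{n\beta}\nu(I_n(t)))$ is a non-degenerate, centered random walk with bounded steps. For $\nu$-almost every $t$, it is therefore $o(n)$ and unbounded above. Let $F$ be the set of such $t\in(0,1/3)$. Then $\nu(F)>0$ and $\log\nu(I_n(t))/\log3^{-n}\to\beta$ on $F$. By Billingsley's lemma \cite[Section 1.4]{BP}, $F$ has Hausdorff dimension $\beta$.

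By Proposition \ref{prop_ex}, $K_\beta=\infty$ on $\{0\}\times F\times\{|x'|<1/4\}$. This is a subset of $S_0[u]\cap B_{1/2}$ of dimension $d-2+\beta$. Since $K_1\ge K_\beta$, letting $\beta\to1$ shows that the dimension $d-1$ cannot be lowered for $\beta=1$ either.

Linear decay cannot be replaced by differentiability. Indeed, let $A=a\,Id$, where $a=1$ for $x_1<0$ and $a=2$ for $x_1>0$. The pair $(x_1/a,1/a)$ is admissible, and $x_1/a$ has a corner at every nodal point.
\end{Remark}

\begin{Remark}[Theorem \ref{thm2} is optimal]\label{rem_rate}
Let $\eta:(0,\infty)\to(0,1/100]$ be continuous and non-decreasing. Take $\nu=f_\pm\,dt$, where
\[
f_\pm(t):=\exp\left(\pm\int_{|t|}^1\frac{\eta(s)}s\,ds\right).
\]
For a bounded interval $I$, put $T:=\sup_I|t|$. Then
\[
\fint_I\left|\frac{f_\pm(t)}{f_\pm(T)}-1\right|dt\le\fint_I\left((T/|t|)^{\eta(T)}-1\right)dt\le4\eta(T).
\]
It follows that $\nu$ is doubling and that $|A(x)-A_*|\le C\eta(|x_1|+|x_2|)$, where $A_*=\operatorname{diag}(1,1/3,1,\ldots,1)$. If $\eta(0^+)=0$, then $A$, extended by $A_*$ to $\{x_1=0\}$, is continuous.

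With $f_+$, at $x_0=0$, we have
\[
\omega(r)\le C\eta(2r)\qquad\text{and}\qquad m(0,r)\ge c\,r\exp\left(\int_r^1\frac{\eta(s)}s\,ds\right).
\]
So a power of $E(r)$ must appear in Theorem \ref{thm2}. In particular, linear decay fails for every such $\eta$ that is not Dini.

Now take $f_-$, with $\eta(0^+)=0$ and $\int_0^1\eta(s)\,ds/s=\infty$. Then $W$ is a continuous non-negative solution, comparable to $f_-(|x_1|+|x_2|)$. It vanishes at the origin more slowly than any power. Hence, even for continuous coefficients and solutions, $S_0[u]$ cannot be replaced by the set of all zeros in Theorem \ref{thm2}.
\end{Remark}

\begin{Remark}[Admissibility cannot be dropped]\label{rem_wild}
Let $d=2$, $1<s<2$ and $\kappa:=(4-s)/(s(s-1))$. Consider the Gilbarg--Serrin matrix $A=Id+(\kappa-1)\,x\otimes x/|x|^2$. Away from the origin, \eqref{eq_main} reads, in polar coordinates,
\[
\kappa(ru)_{rr}-u_r+r^{-1}u_{\vartheta\vartheta}=0.
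\]
It is solved by $u=r^{-s}\cos2\vartheta\in L^1(B_1)$. The distribution $\partial^2_{x_ix_j}(a^{ij}u)$ is supported at the origin and homogeneous of non-integer degree, so it vanishes. Thus $u$ is a weak solution in $B_1$, the origin is a nodal point, and $m(0,r)\to\infty$. Yet $\omega\le C(\kappa-1)$, and $\kappa\to1$ as $s\to2$. For $s$ close to $2$, the bound on $m$ in Theorem \ref{thm2} therefore fails for this solution.
\end{Remark}

\end{document}
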